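\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\amod}{\mathfrak{mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Free}{\mathbb{F}_2}
\newcommand{\Zinf}{\mathbb{Z}^{(\infty)}}
\newcommand{\Surf}{\mathscr{S}}

\title{Subgroup alternatives in asymptotically rigid mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois, Lonjou, and Urech proved that polycyclic subgroups of the asymptotically rigid mapping class group of a planar tree are virtually abelian and undistorted. We show that the same holds for every finitely generated subgroup containing neither a non-abelian free group nor $\Z\wr\Z$. This is deduced from a Tits alternative, which describes the finitely generated subgroups with no non-abelian free subgroup in terms of wreath products. We also determine which abelian groups occur as subgroups; they include $\Q$ and $\Q/\Z$.
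\end{abstract}

\tableofcontents

\section{Introduction}

Braid groups and Thompson's group $F$ both satisfy strong subgroup alternatives. A subgroup of a braid group either is virtually abelian or contains the free group $\Free$ of rank two \cite{BLM,McC,Iva}. A subgroup of $F$ never contains $\Free$ \cite{BS}, and either is abelian or contains the lamplighter group $\Z\wr\Z$ \cite{GS}. This article deals with groups built from braid groups and Thompson's groups together.

Let $A$ be a locally finite tree properly embedded in the plane. A regular neighbourhood of $A$ is a surface $\Surf(A)$, which we puncture at the vertices and cut into polygons, one for each vertex, along arcs transverse to the edges. The \emph{asymptotically rigid mapping class group} $\amod(A)$ consists of the mapping classes that carry all but finitely many polygons to polygons. These groups were defined by Genevois, Lonjou, and Urech \cite{GLU1}, after work of Funar and Kapoudjian \cite{FK}, and they include the braided Higman-Thompson groups $\mathrm{br}T_{n,m}$. The main theorem of \cite{GLU2} states that every polycyclic subgroup of $\amod(A)$ is virtually abelian and \emph{undistorted}, i.e.\ quasi-isometrically embedded in each finitely generated subgroup that contains it. As observed there, this fails for metabelian subgroups, because $\amod(A)$ often contains $\Z\wr\Z$. Our main result is that, apart from free groups, there is no other obstruction.

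\begin{thm}\label{thm:Main}
Let $A$ be a locally finite planar tree and $H\leq\amod(A)$ a finitely generated subgroup. Then $H$ contains $\Free$, or $H$ contains $\Z\wr\Z$, or $H$ is virtually abelian and undistorted.
\end{thm}

None of the three cases can be omitted. The theorem shows that a finitely generated solvable (or amenable) subgroup is virtually abelian exactly when it does not contain $\Z\wr\Z$. Since $\Z\wr\Z$ has distorted subgroups \cite{DO}, this is also equivalent to all its finitely generated subgroups being undistorted. Another consequence is that $\amod(A)$ has no subgroup of intermediate growth.

Theorem~\ref{thm:Main} comes from a description of the finitely generated subgroups with no $\Free$, whether or not they contain $\Z\wr\Z$. Such subgroups need not be virtually solvable, as $F$ is one of them. Given a group $W$ and a group $Q$ acting on a set $X$, we write $W\wr_XQ:=\left(\bigoplus_XW\right)\rtimes Q$.

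\begin{thm}\label{thm:Tits}
Let $A$ be a locally finite planar tree and $H\leq\amod(A)$ a finitely generated subgroup. Exactly one of the following holds:
\begin{itemize}
\item $H$ contains $\Free$;
\item a finite-index subgroup of $H$ embeds into $W\wr_XQ$, where $W$ is finitely generated, torsion-free, and virtually abelian, $Q$ is a subgroup of Thompson's group $F$, and $X$ is a $Q$-set with finitely many orbits.
\end{itemize}
\end{thm}

Finite generation is needed in Theorem~\ref{thm:Main}. Indeed, braid groups contain non-abelian virtually abelian groups, so $\amod(A)$ contains infinite direct sums of such groups when $A$ is infinite. Finite generation can be dropped once $\Z\wr\Z$ is replaced with $\Zinf$, the free abelian group of countably infinite rank.

\begin{thm}\label{thm:FiniteRank}
Let $A$ be a locally finite planar tree. A subgroup of $\amod(A)$ containing neither $\Free$ nor $\Zinf$ is virtually abelian. More precisely, it embeds into $\Q/\Z$, or into $W\times\Q$ for some finitely generated virtually abelian group $W$.
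\end{thm}

The groups $\Q$ and $\Q/\Z$ do occur, and the abelian subgroups can be listed completely.

\begin{thm}\label{thm:Abelian}
An abelian group embeds into $\amod(A)$ for some locally finite planar tree $A$ if and only if it embeds into one of the groups
$$\Q/\Z,\qquad \Z/k\Z\oplus\Z^r\oplus\Q,\qquad \Z/k\Z\oplus\Zinf\qquad(k\geq1,\ r\geq0).$$
\end{thm}

This settles Questions~7.2 and~7.4 of \cite{GLU2}, which ask whether abelian subgroups are always direct sums of cyclic groups, whether $\Q$ can occur, and whether infinite torsion subgroups can occur. The remaining question of that article is answered in Section~\ref{section:Last}: the groups $\mathrm{br}T_{n,m}$ are not co-hopfian. All the restrictions above apply to Chambord groups as well, since these embed into the groups $\amod(A)$ \cite[Remark~3.9]{GLU2}.

\paragraph{Related work.} Later articles on $\amod(A)$ have dealt with cube complexes \cite{Aba} and with presentations and isomorphisms \cite{GLU3}. To our knowledge, \cite{GLU2} contains the strongest earlier results on solvable subgroups. Full mapping class groups of surfaces of infinite type contain $\Z\wr\Z$ \cite{LL} and usually fail the Tits alternative \cite{All}. On the side of Thompson's groups, Bleak, Kassabov, and Matucci \cite{BKM} described groups of circle homeomorphisms with no $\Free$ by means of wreath products. Recently, Bodart, D'Angeli, Perego, and Rodaro \cite{BDPR} proved that a finitely generated subgroup of Thompson's group $V$ is virtually abelian or contains a non-abelian free semigroup.

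\paragraph{Sketch of proof.} The group $\amod(A)$ maps to Thompson's group $T$, with kernel the group $B_\infty$ of finitely supported braids. Let $H$ be finitely generated with no $\Free$. The dynamics on the circle show that $H$ virtually fixes an end of $A$. Following Birman, Lubotzky, and McCarthy \cite{BLM}, we consider the canonical reduction systems of the elements of $H\cap B_\infty$. They form an $H$-invariant family of disjoint curves, usually infinite, which groups the punctures into \emph{clusters}. The main step is to prove that every cluster is finite. Forgetting all the punctures outside a cluster, in the spirit of the projections of \cite[Proposition~6.5]{GLU2}, then gives a finitely supported cocycle with values in braid groups, and Theorem~\ref{thm:Tits} follows. Theorem~\ref{thm:Main} is thereby reduced to a statement about wreath products. No cube complex is needed, and the main theorem of \cite{GLU2} is used only to know that finitely generated abelian subgroups are undistorted.

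\paragraph{Organisation of the article.} Section~\ref{section:Circle} constructs the morphism to $T$, and Section~\ref{section:Braids} collects what we need about braids. Theorems~\ref{thm:Tits} and~\ref{thm:Main} are proved in Section~\ref{section:FG}, and Theorems~\ref{thm:FiniteRank} and~\ref{thm:Abelian} in Section~\ref{section:NonFG}. Section~\ref{section:Last} contains complements and a question.

\section{Links with Thompson's groups}\label{section:Circle}

\subsection{Warm up: subgroups of $F$ and $T$}

Call a homeomorphism between intervals \emph{dyadic} if it has finitely many breakpoints, all in $\Z[1/2]$, between which it has the form $s\mapsto2^ms+d$ with $m\in\Z$ and $d\in\Z[1/2]$. Any two compact intervals with dyadic endpoints are related by such a map. Thompson's groups $F$ and $T$ are the groups of dyadic homeomorphisms of $[0,1]$ and of $S^1=\mathbb{R}/\Z$.

\begin{thm}[\cite{BS,GS}]\label{thm:F}
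The group $F$ does not contain $\Free$, and each of its non-abelian subgroups contains $\Z\wr\Z$.
\end{thm}

The \emph{rank} of an abelian group $M$ is $\dim_\Q(M\otimes\Q)$. It is finite if and only if $M$ does not contain $\Zinf$. The next lemma gathers standard facts; compare with \cite{BKM}.

\begin{lemma}\label{lem:T}
Let $G\leq T$ be a subgroup with no $\Free$. There is a normal subgroup $G_0\lhd G$ such that:
\begin{itemize}
\item[(i)] $G_0$ fixes a point of $S^1$, and $G/G_0$ embeds into $\Q/\Z$;
\item[(ii)] $G_0$ embeds into $F$;
\item[(iii)] if $G_0$ is abelian of finite rank, then it is finitely generated, and either it is trivial or it has finite index in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
A group of circle homeomorphisms with no $\Free$ preserves a probability measure \cite{Mar}. Hence the rotation number is a morphism on $G$, and its kernel $G_0$ fixes the support of the measure pointwise (see \cite[Section~2.2]{Nav}). Elements of $T$ have rational rotation numbers \cite{GhS}, so (i) holds.

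Let $z$ be fixed by $G_0$, and view $G_0$ as a group of homeomorphisms of $(z,z+1)$. Its group of germs at each endpoint is cyclic. Choose a homeomorphism $\psi:(z,z+1)\to(0,1)$, dyadic on compact subintervals, as follows. Near an endpoint with non-trivial group of germs, define $\psi$ on a fundamental domain with dyadic endpoints, and extend it so that it conjugates the expanding generator to the affine germ of slope $2$. Elsewhere, choose $\psi$ arbitrarily. The elements of $\psi G_0\psi^{-1}$ are dyadic on compact subintervals and affine near $0$ and $1$, which proves (ii).

Assume that $G_0$ is abelian of finite rank. For $g\in G_0$, let $E(g)$ be the set of fixed points of $g$ where its right derivative is not $1$. This set is finite, and non-empty if $g\neq1$. It is $G_0$-invariant, hence fixed pointwise by $G_0$, since $G_0$ has a global fixed point. Let $E$ be the union of the $E(g)$. The base-$2$ logarithms of the right derivatives give an injective morphism $G_0\to\bigoplus_E\Z$, under which $g$ has support $E(g)$. As the rank is finite, $E$ is finite, so $G_0$ is finitely generated. Finally, $E$ is $G$-invariant. If it is non-empty, the stabiliser of one of its points has finite index in $G$ and lies in $G_0$.
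\end{proof}

\subsection{An action on the circle}\label{section:Action}

If $A$ is finite, then $\amod(A)$ is the stabiliser of a puncture in the mapping class group of a punctured sphere. Its finite subgroups are cyclic, and its subgroups with no $\Free$ are described by Theorem~\ref{thm:MCG} below, so nothing new has to be proved. From now on, $A$ is an infinite locally finite planar tree with a root $o$.

We write $\Surf:=\Surf(A)$ and we denote by $P$ the vertex-set of $A$, seen as a set of marked points, or punctures, in $\Surf$. A finite subtree $K$ is identified with its vertex-set, and $\Sigma_K$ is the union of its polygons. An orientation-preserving homeomorphism of $(\Surf,P)$ is \emph{asymptotically rigid} if it sends some $\Sigma_K$ to some $\Sigma_{K'}$ and every polygon outside $\Sigma_K$ to a polygon. The group $\amod(A)$ consists of the classes of these homeomorphisms up to isotopies fixing the punctures.

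If $g\in\amod(A)$ has a representative as above with $o\in K\cap K'$, we call $K$ a \emph{core} of $g$. Every element has a core, and every finite subtree containing a core is a core. Let $A_v$ be the subtree formed by a vertex $v$ and its descendants. If $K$ is a core of $g$ and $v\notin K$, then $g$ induces an isomorphism of rooted planar trees $A_v\to A_{gv}$.

The classes supported in $\Sigma_K$ and fixing its boundary form a braid group $B_K\leq\amod(A)$, and $B_\infty$ is the union of the $B_K$. It is torsion-free. An element $g$ lies in $B_\infty$ if and only if it fixes all but finitely many punctures. Indeed, if $g$ fixes every puncture outside a core, then it preserves each polygon outside this core together with its sides, and so it can be isotoped to the identity there.

\begin{prop}\label{prop:Pi}
There exist a morphism $\pi:\amod(A)\to T$ with kernel $B_\infty$ and a $\pi$-equivariant map from $S^1$ to the set of ends of $A$.
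\end{prop}

The construction imitates the usual piecewise linear realisation of pairs of trees.

\begin{proof}
Call a vertex $v$ \emph{deep} if $A_v$ is infinite. A deep vertex has at least one deep child. For each $k\geq1$, fix a partition of $[0,1)$ into $k$ half-open intervals with dyadic endpoints, and dyadic homeomorphisms $f_{k,1},\ldots,f_{k,k}$ from $[0,1)$ onto these intervals, numbered from left to right. We require that $f_{1,1}\neq\mathrm{id}$ and that $f_{2,1},f_{2,2}$ are the affine maps onto the two halves. Set $\theta_o:=\mathrm{id}$, and $\theta_w:=\theta_v\circ f_{k,i}$ if $w$ is the $i$th of the $k$ deep children of $v$ in the planar order. Let $I_v$ be the image of $\theta_v$.

Given a finite subtree $K\ni o$, let $\partial K$ be the set of deep vertices outside $K$ whose parent is in $K$. The intervals $I_v$, $v\in\partial K$, partition $[0,1)$. If $K$ is a core of $g$, then $g$ induces a bijection $\partial K\to\partial(gK)$ preserving the cyclic order, so
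$$\pi(g)_{|I_v}:=\theta_{gv}\circ\theta_v^{-1}\qquad(v\in\partial K)$$
defines an element of $T$. The same formula then holds for every deep $v\notin K$. Therefore $\pi(g)$ does not depend on $K$, and $\pi$ is a morphism. For $z\in[0,1)$, the deep vertices $v$ with $z\in I_v$ form a ray, and sending $z$ to the end of this ray is equivariant.

Clearly $B_\infty\leq\ker\pi$. Conversely, assume that $\pi(g)=1$ and let $v\in\partial K$, so that $\theta_{gv}=\theta_v$. Since $I_{gv}=I_v$, one of $v,gv$ is reached from the other by passing $d\geq0$ times from a vertex to its only deep child. Hence $f_{1,1}^d=\mathrm{id}$, and $d=0$. So $g$ fixes $v$, and therefore all of $A_v$. These subtrees cover all but finitely many vertices, so $g\in B_\infty$.
\end{proof}

\section{Braids}\label{section:Braids}

\subsection{Reduction systems}

We will use the following form of the Tits alternative. It applies to braid groups, since they embed into mapping class groups of punctured spheres.

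\begin{thm}[\cite{BLM,McC,Iva}]\label{thm:MCG}
In the mapping class group of a sphere with finitely many punctures, a subgroup with no $\Free$ is finitely generated and virtually abelian.
\end{thm}

By a \emph{disc} we mean a closed disc $D$ in the interior of $\Surf$ whose boundary avoids $P$; the classes supported in $D$ form a braid group $B_D\leq B_\infty$. A \emph{curve} is the isotopy class, in $\Surf\setminus P$, of the boundary of a disc containing at least two punctures. We denote by $P(c)$ the finite set of punctures enclosed by a curve $c$. Two curves \emph{cross} if they have no disjoint representatives. If $c$ and $c'$ do not cross, then $P(c)$ and $P(c')$ are nested or disjoint, and they are equal only if $c=c'$.

\begin{definition}
Let $b\in B_\infty$. A curve is \emph{$b$-periodic} if its $\langle b\rangle$-orbit is finite. We denote by $\sigma(b)$ the set of $b$-periodic curves that cross no $b$-periodic curve, and by $P(b)$ the union of the $P(c)$, $c\in\sigma(b)$. For a subgroup $N\leq B_\infty$, we set $\sigma(N):=\bigcup_{b\in N}\sigma(b)$ and $P(N):=\bigcup_{b\in N}P(b)$.
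\end{definition}

By definition, $\sigma(b^k)=\sigma(b)$ for $k\neq0$, and $\sigma(gbg^{-1})=g\sigma(b)$ for $g\in\amod(A)$. The set $\sigma(b)$ is the canonical reduction system of \cite{BLM}, and Nielsen-Thurston theory describes it as follows (see \cite{BLM,Iva}). If $b\in B_K$, then some positive power of $b$ has a normal form: it is a product of pseudo-Anosov maps and of non-trivial powers of twists about distinct curves, with disjoint supports in $\Sigma_K$. A curve is $b$-periodic exactly when it can be isotoped off these supports, and $\sigma(b)$ consists of the boundary curves of the supports. In particular, $\sigma(b)$ is finite and lies in $\Sigma_K$.

\begin{lemma}\label{lem:Support}
Every $b\in B_\infty$ is supported in the union of the discs bounded by the outermost curves of $\sigma(b)$.
\end{lemma}

\begin{proof}
Let $U$ be this union, and take $K$ with $b\in B_K$ and $U\subset\Sigma_K$. Collapsing each component of $U$ to a puncture gives a morphism from the stabiliser of $\partial U$ in $B_K$ to a braid group, whose kernel consists of the braids supported in $U$. The stabiliser contains $b$, and by the normal form the kernel contains a positive power of $b$. Braid groups are torsion-free, so the kernel contains $b$.
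\end{proof}

\begin{lemma}\label{lem:Disjoint}
Let $N\leq B_\infty$ be a subgroup with no $\Free$.
\begin{itemize}
\item[(i)] No two curves of $\sigma(N)$ cross.
\item[(ii)] If $N$ does not contain $\Zinf$, then $P(N)$ is finite.
\item[(iii)] If $P(N)$ is finite, then $N\leq B_D$ for a disc $D$ with $D\cap P=P(N)$. In particular, $N$ is finitely generated.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a,b\in N$. By Theorem~\ref{thm:MCG}, $a^k$ and $b^k$ commute for some $k\geq1$. So $b^k$ preserves the finite set $\sigma(a)$. The curves of $\sigma(a)$ are thus $b$-periodic, which gives (i).

Pure braid groups are bi-orderable \cite{KR}, so two pure braids with commuting non-zero powers commute. Hence the pure braids in $N$ form an abelian subgroup. Under the assumption of (ii) it has finite rank, so it has a maximal independent family contained in some $B_K$. Every $b\in N$ then has a positive power in $B_K$, whence $P(b)\subset K$.

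If $P(N)$ is finite, then so is $\sigma(N)$ by (i). Join the discs bounded by its outermost curves by bands avoiding $P$, so as to get a single disc $D$. Then (iii) follows from Lemma~\ref{lem:Support} and Theorem~\ref{thm:MCG}.
\end{proof}

\subsection{Forgetting punctures}\label{section:Forget}

For each $v\in P$, fix an arc $\tau_v$ from $v$ to $\partial\Surf$ inside the polygon of $v$, called the \emph{tether} of $v$. If $v\neq o$, we make it end on the side of the polygon that follows, for the orientation, the arc separating $v$ from its parent. This condition determines $\tau_v$ up to isotopy in the polygon. Consequently:
\begin{itemize}
\item[$(\ast)$] if $K$ is a core of $g$, then $g$ has an asymptotically rigid representative sending $\tau_v$ to $\tau_{gv}$ for every $v\notin K$.
\end{itemize}

The end compactification $\overline{\Surf}$ of $\Surf$ is a closed topological disc with the ends on its boundary, and homeomorphisms and isotopies extend to it. Fix an end $\xi$, and let $\amod(A)_\xi$ be its stabiliser, which contains $B_\infty$. The endpoints of the tethers lie on the line $\partial\overline{\Surf}\setminus\{\xi\}$, and this defines a linear order on $P$.

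Let $\mathscr{D}_n$ be a standard disc with a basepoint on its boundary, $n$ interior marked points, and $n$ disjoint arcs joining them to the boundary away from the basepoint. We identify the braid group $B_n$ with the mapping class group of $\mathscr{D}_n$, where homeomorphisms and isotopies fix the basepoint and preserve the set of marked points. For each subset $x\subset P$ of size $n$, there is an orientation-preserving homeomorphism $\psi_x:\overline{\Surf}\to\mathscr{D}_n$ sending $\xi$ to the basepoint and the tethers of $x$ to the standard arcs. By the Alexander trick, it is unique up to isotopy relative to $x\cup\{\xi\}$. For $g\in\amod(A)_\xi$, set
$$\beta(g,x):=\psi_{gx}\circ g\circ\psi_x^{-1}\in B_n.$$

\begin{lemma}\label{lem:Cocycle}
Let $g,h\in\amod(A)_\xi$ and let $x\subset P$ be finite.
\begin{itemize}
\item[(i)] We have $\beta(gh,x)=\beta(g,hx)\beta(h,x)$. In particular, $\beta(\cdot,x)$ is a morphism on the stabiliser of $x$.
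\item[(ii)] If $K$ is a core of $g$, then $g$ is increasing on $P\setminus K$, and $\beta(g,x)=1$ whenever $x\cap K=\emptyset$.
\item[(iii)] Let $D$ be a disc. Then $\beta(\cdot,x)$ is injective on $B_D$ if $D\cap P=x$, and trivial on $B_D$ if $D\cap x=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (i) is immediate. The representative given by $(\ast)$ is increasing on $\partial\overline{\Surf}\setminus\{\xi\}$, and, if $x\cap K=\emptyset$, its composition with $\psi_{gx}$ is a valid choice for $\psi_x$. This gives (ii). If $D\cap P=x$, the complement of $D$ in $\overline{\Surf}$ is an annulus disjoint from $x$, so $\beta(\cdot,x)$ restricts to an isomorphism $B_D\to B_n$. The last assertion is the Alexander trick.
\end{proof}

When no end is fixed, a weaker construction is available. The one-point compactification of the interior of $\Surf$ is a sphere. If $g\in\amod(A)$ preserves a finite set $x\subset P$, let $\mathfrak{f}_x(g)$ be the class of $g$ in the mapping class group of this sphere punctured at $x\cup\{\infty\}$. If $|x|\geq2$ and $D$ is a disc with $D\cap P=x$, then the kernel of $\mathfrak{f}_x$ on $B_D$ is generated by the twist about $\partial D$ \cite[Proposition~3.19]{FM}.

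\begin{lemma}\label{lem:Rotation}
Let $g\in\amod(A)\setminus B_\infty$ be such that $g^k\in B_\infty$ for some $k\geq1$. Then $g$ fixes at most one puncture outside $P(g^k)$.
\end{lemma}

\begin{proof}
The finite set $P(g^k)$ is $g$-invariant. Assume that $g$ fixes two punctures $p,q$ outside it, and let $r\notin P(g^k)$ be arbitrary. By Lemma~\ref{lem:Support}, the set $y:=\{p,q\}\cup\langle g\rangle r$ is finite and $g^k$ is supported in disjoint discs avoiding $y$. So $\mathfrak{f}_y(g)$ has finite order. It is therefore represented by a homeomorphism conjugate to a rotation of the sphere \cite[Section~7.1]{FM}. As it fixes $p$, $q$, and $\infty$, it is trivial, hence $gr=r$. Thus $g$ fixes all but finitely many punctures, contradicting $g\notin B_\infty$.
\end{proof}

\section{Finitely generated subgroups}\label{section:FG}

\subsection{Embeddings into wreath products}

We now have all the tools needed for the Tits alternative.

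\begin{proof}[Proof of Theorem~\ref{thm:Tits}]
The two cases exclude each other by Theorem~\ref{thm:F}. Assume that $H$ does not contain $\Free$. Then neither does $\pi(H)$. Finitely generated subgroups of $\Q/\Z$ are finite, so Lemma~\ref{lem:T} and Proposition~\ref{prop:Pi} allow us to assume, after passing to a finite-index subgroup, that $Q:=\pi(H)$ embeds into $F$ and that $H$ fixes an end $\xi$. We use the order on $P$ and the cocycle $\beta$ attached to $\xi$. Fix a finite symmetric generating set $S$ of $H$ and a common core $K$ of its elements.

Set $N:=H\cap B_\infty$. The family $\sigma(N)$ is $H$-invariant, and by Lemma~\ref{lem:Disjoint} the sets $P(c)$, $c\in\sigma(N)$, are pairwise nested or disjoint. So being enclosed by a common curve of $\sigma(N)$ is an $H$-invariant equivalence relation on $P(N)$. We call its classes \emph{clusters}, and we denote by $X$ the set of clusters. Every finite subset of a cluster is enclosed by a single curve of $\sigma(N)$. By Lemma~\ref{lem:Support}, $N$ preserves each cluster, so the action of $H$ on $X$ factors through $Q$.

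\begin{claim}\label{claim:Orbits}
The $H$-orbit of every puncture of $P(N)$ meets $K$.
\end{claim}

Let $p$ be a puncture with $Hp\cap K=\emptyset$, and let $b\in N$. Write $b$ as a product of elements of $S$ and compose their representatives given by $(\ast)$. We get an asymptotically rigid representative $\varphi$ of $b$ with $\varphi(\tau_p)=\tau_{bp}$. Each generator is increasing on $Hp$, hence so is $b$. Since the orbits of $b$ are finite, $bp=p$. So $\varphi$ preserves $\tau_p$.

As $b$ fixes all but finitely many punctures, $\varphi(\Sigma_L)=\Sigma_L$ for every large enough finite subtree $L$. Take $L$ containing $P(b)\cup\{p\}$ and at least two further punctures. Cutting $\Sigma_L$ along $\tau_p$ and pushing the boundary inwards, we obtain a $b$-invariant curve $c'$ with $P(c')=L\setminus\{p\}$. If some $c\in\sigma(b)$ enclosed $p$, then $P(c)$ and $P(c')$ would be neither nested nor disjoint, so $c$ would cross the $b$-periodic curve $c'$. Hence $p\notin P(b)$, which proves the claim.

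\begin{claim}\label{claim:Finite}
Every cluster is finite.
\end{claim}

Denote by $H_y$ the stabiliser of a cluster $y$. We first observe that every finitely generated subgroup $\langle h_1,\ldots,h_r\rangle\leq H_y$ has finite orbits in $y$. Indeed, given $p\in y$, choose $c\in\sigma(N)$ enclosing $p,h_1p,\ldots,h_rp$. The sets $P(c)$ and $h_iP(c)=P(h_ic)$ intersect and have the same size, so they are equal. The orbit of $p$ thus lies in $P(c)$.

Now fix a cluster $x$. We show that the image of $H_x$ in $\mathrm{Sym}(x)$ is finitely generated. Let $\Gamma$ be the Schreier graph with vertex-set $Hx$ and with an edge from $y$ to $sy$ for all $y\in Hx$ and $s\in S$. Call this edge \emph{regular} if $y\cap K=\emptyset$. Clusters are disjoint, so all but finitely many edges are regular. A path from $y$ to $y'$ spells an element of $H$, and so induces a bijection $y\to y'$. This yields a morphism $\rho:\pi_1(\Gamma,x)\to\mathrm{Sym}(x)$ whose image is that of $H_x$.

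A regular edge induces an increasing bijection by Lemma~\ref{lem:Cocycle}(ii). So a loop of regular edges, based at any vertex $y$, induces an increasing permutation of $y$. Its orbits are finite by our first observation, so it is the identity. Therefore $\rho$ factors through the fundamental group of the graph obtained from $\Gamma$ by collapsing each component of the union of the regular edges to a point. This graph is finite, so the image of $\rho$ is finitely generated, as desired.

Applying the first observation again, we see that $H_x$ has finite orbits in $x$. Two punctures of $x$ in the same $H$-orbit are in the same $H_x$-orbit, so there are at most $|K|$ such orbits by Claim~\ref{claim:Orbits}. This proves Claim~\ref{claim:Finite}.

It remains to construct the embedding. By Claim~\ref{claim:Orbits}, $X$ has finitely many orbits; let $x_1,\ldots,x_m$ represent them. The group $W_i:=\beta(H_{x_i},x_i)\leq B_{|x_i|}$ is a quotient of $H_{x_i}$, so it does not contain $\Free$. By Theorem~\ref{thm:MCG}, $W:=W_1\times\cdots\times W_m$ is finitely generated, torsion-free, and virtually abelian.

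For $x=hx_i$, the coset $C_x:=\beta(h,x_i)W_i$ does not depend on the choice of $h\in H$, and $C_{gx}=\beta(g,x)C_x$ for all $g\in H$. For each $i$, fix a set of representatives of the left cosets of $W_i$ in $B_{|x_i|}$, and let $r_x$ be the representative of $C_x$. Then
$$\alpha(g,x):=r_{gx}^{-1}\,\beta(g,x)\,r_x\in W_i\leq W$$
satisfies $\alpha(gh,x)=\alpha(g,hx)\alpha(h,x)$. If $\beta(g,x)=1$, then $C_{gx}=C_x$, so $r_{gx}=r_x$ and $\alpha(g,x)=1$. Only finitely many clusters meet a given core of $g$, so $\alpha(g,\cdot)$ is finitely supported by Lemma~\ref{lem:Cocycle}(ii). We obtain a morphism
$$H\to W\wr_XQ,\qquad g\mapsto\left(\big(\alpha(g,g^{-1}x)\big)_{x\in X},\ \pi(g)\right).$$
Let $b$ be in its kernel. Then $b\in N$, and $\beta(b,x)=1$ for every $x\in X$. Being finite, each cluster $x$ equals $P(c_x)$ for some $c_x\in\sigma(N)$. The finitely many curves $c_x$ with $x\cap P(b)\neq\emptyset$ bound disjoint discs $D_x$ containing the curves of $\sigma(b)$. By Lemma~\ref{lem:Support}, $b$ is a product of braids $b_x\in B_{D_x}$. Lemma~\ref{lem:Cocycle}(iii) gives $\beta(b_x,x)=\beta(b,x)=1$, and then $b_x=1$. So $b=1$.
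\end{proof}

\subsection{Lamplighter subgroups}

In order to deduce Theorem~\ref{thm:Main}, we prove a version of the alternative of Guba and Sapir for the wreath products just obtained.

\begin{prop}\label{prop:Wreath}
Let $W$ be a torsion-free virtually abelian group, $Q$ a subgroup of $F$, and $X$ a $Q$-set. A finitely generated subgroup of $W\wr_XQ$ either is virtually abelian or contains $\Z\wr\Z$.
\end{prop}

One preliminary lemma is required.

\begin{lemma}\label{lem:Burnside}
Let $Q$ be a finitely generated abelian group or $\Z\wr\Z$. If $Q$ acts on a set and each of its elements has finite orbits, then $Q$ has finite orbits.
\end{lemma}

\begin{proof}
A point-stabiliser $L$ contains a positive power of every element, which settles the abelian case. Write $\Z\wr\Z=M\rtimes\langle t\rangle$ with $M=\Z[t^{\pm1}]$, and take $u=t^k\in L$ with $k\geq1$. Then $u$ acts on the abelian torsion group $\overline{M}:=M/(L\cap M)$. For $m\in M$, there is $l\geq1$ with $(mu)^l\in L$. This gives $(1+u+\cdots+u^{l-1})m=0$ in $\overline{M}$, hence $u^lm=m$ in $\overline{M}$. So the $\langle u\rangle$-orbits in $\overline{M}$ are finite. Since $k$ of them generate $\overline{M}$, this group is finite, and $L$ has finite index.
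\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Wreath}]
Let $H$ be a finitely generated subgroup with no $\Z\wr\Z$. We may assume that it surjects onto $Q$. Set $N:=H\cap\bigoplus_XW$ and let $Y\subset X$ be the union of the supports of the elements of $N$. This set is $Q$-invariant. It consists of finitely many orbits, since each of them meets the support of one of the generators of $H$. Deleting the coordinates outside $Y$ embeds $H$ into $W\wr_YQ$.

\begin{claim}\label{claim:Periodic}
Every $q\in Q$ has finite orbits in $Y$.
\end{claim}

Otherwise, there are $b\in N$ and $y\in\mathrm{supp}(b)$ such that $\langle q\rangle y$ is infinite. The support being finite, we can choose $y$ so that $q^{-j}y\notin\mathrm{supp}(b)$ for all $j>0$. Let $W_0\lhd W$ be abelian of finite index. Replacing $b$ with a power, which does not change its support as $W$ is torsion-free, we assume that $b$ lies in the abelian normal subgroup $\bigoplus_XW_0$. Let $h\in H$ project to $q$. The conjugates $b_i:=h^ibh^{-i}$ pairwise commute, and $\mathrm{supp}(b_i)=q^i\,\mathrm{supp}(b)$. A finite product $\prod_{i\geq j}b_i^{n_i}$ with $n_j\neq0$ has a non-trivial coordinate at $q^jy$. So the $b_i$ are independent and $\langle b,h\rangle\simeq\Z\wr\Z$. This contradiction proves the claim.

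Assume first that $Q$ is abelian or isomorphic to $\Z\wr\Z$. Then $Y$ is finite by Claim~\ref{claim:Periodic} and Lemma~\ref{lem:Burnside}. So $H$ embeds into $U\times Q$, where $U:=W^Y\rtimes\mathrm{Sym}(Y)$ is virtually abelian. If $Q$ is abelian, we are done. If $Q\simeq\Z\wr\Z$, let $a,t\in H$ lift its standard generators, and take $k\geq1$ such that the images of $a^k$ and $t^k$ in $U$ commute. Then $a^k,t^k$ satisfy the defining relations of $\Z\wr\Z$ in both factors, and no further relation in $Q$. So they generate $\Z\wr\Z$, which is impossible.

In general, if $Q$ were not abelian, Theorem~\ref{thm:F} would give a two-generated subgroup of $H$ whose image in $Q$ is isomorphic to $\Z\wr\Z$. The previous case, applied to this subgroup, excludes this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
If $H$ contains neither $\Free$ nor $\Z\wr\Z$, then it is virtually abelian by Theorem~\ref{thm:Tits} and Proposition~\ref{prop:Wreath}. An abelian subgroup of finite index in $H$ is polycyclic, hence undistorted by \cite[Theorem~1.1]{GLU2}. So $H$ is undistorted too.
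\end{proof}

\section{Infinitely generated subgroups}\label{section:NonFG}

\subsection{Subgroups of finite rank}

We prove Theorem~\ref{thm:FiniteRank} in the following more precise form.

\begin{prop}\label{prop:FiniteRank}
Let $H\leq\amod(A)$ contain neither $\Free$ nor $\Zinf$. One of the following holds:
\begin{itemize}
\item $H$ is finitely generated and virtually abelian;
\item $\pi(H)$ is isomorphic to an infinite subgroup of $\Q/\Z$, and either $H\cap B_\infty$ is trivial or $H$ embeds into $W\times\Q$ with $W$ finitely generated and virtually abelian.
\end{itemize}
\end{prop}

\begin{proof}
Set $N:=H\cap B_\infty$ and $x:=P(N)$. By Lemma~\ref{lem:Disjoint}, the $H$-invariant set $x$ is finite, and $N$ is a finitely generated subgroup of $B_D$ for a disc $D$ with $D\cap P=x$.

By Theorem~\ref{thm:Main}, the finitely generated subgroups of $H$, and hence those of $G:=\pi(H)$, are virtually abelian. The subgroup $G_0$ given by Lemma~\ref{lem:T} is therefore abelian, by Theorem~\ref{thm:F}. Its preimage $H_0$ in $H$ fixes an end, and
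$$(\beta(\cdot,x),\pi):H_0\to B_{|x|}\times G_0$$
is injective by Lemma~\ref{lem:Cocycle}(iii). It follows from Theorem~\ref{thm:MCG} that $H_0$ has an abelian subgroup of finite index. This subgroup has finite rank, hence so does $G_0$. By Lemma~\ref{lem:T}(iii), $G_0$ is finitely generated, and so is $H_0$. If $G_0$ has finite index in $G$, we are in the first case. Otherwise $G_0$ is trivial, and $G$ is isomorphic to an infinite subgroup of $\Q/\Z$.

Assume the latter, with $N$ non-trivial, so that $|x|\geq2$. Let $e:B_\infty\to\Z$ be the exponent sum, which sends positive half-twists to $1$. It is invariant under conjugation by $\amod(A)$. So $H/(N\cap\ker e)$ is a central extension of the locally cyclic group $G$, and is therefore abelian. As $\Q$ is divisible, $e_{|N}$ extends to a morphism $\bar e:H\to\Q$. The group $W:=\mathfrak{f}_x(H)$ is finitely generated and virtually abelian by Theorem~\ref{thm:MCG}.

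Let $R$ be the kernel of $(\mathfrak{f}_x,\bar e):H\to W\times\Q$. An element of $R\cap N$ is a power of the twist about $\partial D$ with exponent sum zero, so $R\cap N$ is trivial. Thus $R$ embeds into $G$ and is a torsion group. Its elements fix $x$ pointwise, so they are trivial by Lemma~\ref{lem:Rotation}.
\end{proof}

\subsection{Examples}\label{section:Examples}

For $j\geq0$, let $A^j$ be the tree obtained from the rooted binary tree by attaching to the root a path with $j+1$ new vertices. Thus $A^0$ has one leaf while its other vertices have degree three, and $\amod(A^0)=\mathrm{br}T_{2,1}$.

The surface $\Surf(A^j)$ has one boundary component $\ell_v$ for each vertex $v$ of the binary tree, passing between the two children of $v$, and one more component $\ell_\infty$, running around the new path. Join each $v$ to $\ell_v$ by an arc in its polygon, and join the last vertex of the new path to $\ell_\infty$ in the same way. We call these arcs \emph{spokes}. Each boundary component receives exactly one spoke, and $j$ punctures have none. Enclose these $j$ punctures in a disc $\Delta$ that avoids the spokes and lies in the polygons of the new path. Let $\Gamma_j\leq\amod(A^j)$ consist of the classes of the asymptotically rigid homeomorphisms that permute the spokes and fix $\Delta$ pointwise. This subgroup commutes with $B_\Delta$, and it contains the twist $z$ about $\partial\Delta$.

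\begin{prop}\label{prop:Example}
The morphism $\pi:\Gamma_j\to T$ is surjective, with central kernel $\langle z\rangle$. Moreover, $\Gamma_0\simeq T$ contains $\Q/\Z$, and for $j\geq2$ the group $\Gamma_j$ has a subgroup $L\simeq\Q$ containing $z$.
\end{prop}

The last assertion adapts an idea of Belk, Hyde, and Matucci \cite{BHM}, who embedded $\Q$ into the lift of $T$ to the real line.

\begin{proof}
Let $K$ be a finite subtree containing the root and the new path. The boundary of $\Sigma_K$ alternates between arcs of the polygonal decomposition, indexed by $\partial K$, and segments of $\partial\Surf(A^j)$, each of which receives exactly one spoke. Removing $\Delta$ from $\Sigma_K$ and cutting along the spokes leaves an annulus with no puncture in its interior.

An element of $T$ is described by two such subtrees $K,K'$ and a bijection $\partial K\to\partial K'$ preserving the cyclic order. By the previous paragraph, this bijection is induced by a homeomorphism $\Sigma_K\to\Sigma_{K'}$ sending spokes to spokes and fixing $\Delta$ pointwise. Extending it rigidly, spokes to spokes, gives a preimage in $\Gamma_j$. Next, a homeomorphism defining an element of $\Gamma_j\cap B_\infty$ preserves a large $\Sigma_K$ and every polygon outside it, hence every spoke. Up to isotopy it is supported in our annulus, so it is a power of $z$.

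If $j=0$, then $z$ is trivial and $\Gamma_0\simeq T$, which contains $\Q/\Z$ \cite{BKM}. If $j\geq2$, then $z$ has infinite order. Let $L\leq\Gamma_j$ be the preimage of a copy of $\Q/\Z$. It is abelian, being a central extension of a locally cyclic group. It is torsion-free by Lemma~\ref{lem:Rotation}, since it fixes two punctures. So $L$ embeds into $\Q$, with $z$ sent to $1$. As $L/\langle z\rangle$ has elements of every finite order, this embedding is onto.
\end{proof}

\subsection{Abelian subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:Abelian}]
Let $H\leq\amod(A)$ be abelian. It is countable, and its finite subgroups are cyclic because $\pi$ embeds them into $T$. We distinguish two cases.

\emph{Case 1: every subgroup of finite rank in $H$ is finitely generated.} Then the torsion subgroup $H_t$ is finite cyclic. The quotient $H/H_t$ is free abelian by Pontryagin's criterion \cite[Theorem~19.1]{Fuc}: a countable torsion-free abelian group is free if its subgroups of finite rank are free. So $H$ embeds into some $\Z/k\Z\oplus\Zinf$.

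\emph{Case 2: some subgroup $H_1\leq H$ of finite rank is not finitely generated.} We show that $H$ has finite rank. Proposition~\ref{prop:FiniteRank}, applied to the subgroups $\langle H_1,h\rangle$, shows that $\pi(H_1)$ is infinite and that $\pi(h)$ has finite order for every $h\in H$. So it suffices to prove that $N:=H\cap B_\infty$ is finitely generated. For $b\in N$, the finite set $P(b)$ is $H$-invariant, so each puncture of $P(N)$ has a finite $H$-orbit. Assume that $P(N)\setminus P(N\cap H_1)$ contains two punctures. They are fixed by a finite-index subgroup of $H_1$, hence by some $g\in H_1\setminus B_\infty$. As $g$ has a positive power in $N\cap H_1$, this contradicts Lemma~\ref{lem:Rotation}. Now $P(N\cap H_1)$ is finite by Lemma~\ref{lem:Disjoint}(ii). So $P(N)$ is finite, and $N$ is finitely generated by Lemma~\ref{lem:Disjoint}(iii).

By Theorem~\ref{thm:FiniteRank}, $H$ embeds into $\Q/\Z$, or into $W\times\Q$ where $W$ can be taken finitely generated abelian. In the latter case, $H_t$ is finite, hence cyclic and a direct summand of $H$ \cite[Theorem~27.5]{Fuc}, and $H/H_t$ embeds into some $\Z^r\oplus\Q$. This proves the direct implication.

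Conversely, $\amod(A^0)$ contains $T$ and $\Q/\Z$ by Proposition~\ref{prop:Example}. Let $s\in T$ have order $k$, and take a copy of $\Zinf$ in $T$ supported in an interval whose $k$ images under $\langle s\rangle$ are disjoint. The products $\prod_{i=0}^{k-1}s^ias^{-i}$, with $a$ in this copy, generate $\Z/k\Z\oplus\Zinf$ together with $s$.

It remains to realise $\Z/k\Z\oplus\Z^r\oplus\Q$, and we may assume $k\geq2$. Take $j:=k(r+1)$, and identify $\Delta$ with a round disc whose punctures are evenly spaced on $r+1$ concentric circles, $k$ on each. Let $\delta\in B_\Delta$ be the braid rotating them by $2\pi/k$, so that $\delta^k=z$. Let $t_1,\ldots,t_r$ be the twists about round circles separating consecutive circles of punctures. These braids commute with each other and with the group $L\simeq\Q$ of Proposition~\ref{prop:Example}. The twists $z,t_1,\ldots,t_r$ are independent, so $\langle t_1,\ldots,t_r,L\rangle\simeq\Z^r\oplus\Q$. If $u\in L$ satisfies $u^k=z$, then $\delta u^{-1}$ has order $k$, and it provides the missing factor.
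\end{proof}

\section{Concluding remarks and open questions}\label{section:Last}

\paragraph{Braided Higman-Thompson groups.} For $n\geq2$ and $m\geq1$, recall that $\mathrm{br}T_{n,m}=\amod(A)$ where the root of $A$ has $m$ children and every other vertex has $n$. In these groups, Theorem~\ref{thm:FiniteRank} can be sharpened.

\begin{prop}
Let $H\leq\mathrm{br}T_{n,m}$ contain neither $\Free$ nor $\Zinf$. Then $H$ is finitely generated, or else $m=n-1$ and $H$ is a torsion group. Consequently, $\mathrm{br}T_{n,m}$ never contains $\Q$, and its abelian subgroups are direct sums of cyclic groups if $m\neq n-1$.
\end{prop}

\begin{proof}
Assume that $H$ is not finitely generated, and let $x$ be the finite $H$-invariant set $P(H\cap B_\infty)$. By Proposition~\ref{prop:FiniteRank}, there are elements $g\in H$ such that $\pi(g)$ has arbitrarily large finite order $k$. Let $K_0\supset x$ be a common core of $g,\ldots,g^k$ with $g^k\in B_{K_0}$. Then $K:=\bigcup_{i=0}^{k-1}g^iK_0$ is a $g$-invariant core of $g$.

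By Lemma~\ref{lem:Rotation}, applied to the powers of $g$, the $\langle g\rangle$-orbits in $K\setminus x$ have size $k$, except for at most one fixed point. So $|K|\equiv|x|+\epsilon\pmod k$ with $\epsilon\in\{0,1\}$. Moreover, $\langle\pi(g)\rangle$ acts freely on $S^1$, hence on the set of intervals $I_v$, $v\in\partial K$. So $k$ divides $|\partial K|=m+(|K|-1)(n-1)$, and hence $m+(|x|+\epsilon-1)(n-1)$. For large $k$ this integer vanishes, which forces $x=\emptyset$ and $m=n-1$. Then $H\simeq\pi(H)$ is a torsion group. The assertion on abelian subgroups follows from Case~1 in the proof of Theorem~\ref{thm:Abelian}.
\end{proof}

\paragraph{Subgroups with no lamplighter.} Theorem~\ref{thm:Main} suggests a stronger dichotomy: that a finitely generated subgroup with no $\Z\wr\Z$ should virtually embed into a braid group. This is false, since braid groups are residually finite.

\begin{prop}
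For some tree $A$, the group $\amod(A)$ has a three-generated subgroup that is not residually finite and does not contain $\Z^4$.
\end{prop}

\begin{proof}
Let $A$ be the horizontal line with vertices $v_i=(i,0)$, $i\in\Z$, with two leaves $p=(0,1)$ and $q=(0,-1)$ attached to $v_0$. View $\Surf(A)$ as a horizontal strip. Let $t$ be the unit translation, followed by horizontal pushes bringing the images of $p,q$ back to $p,q$. Let $a,b$ be the twists about the curves surrounding the edges $[p,v_0],[q,v_0]$, and set $H:=\langle a,b,t\rangle$.

We have $[a,b]\neq1$. For $i\neq0$, the arc $t^i[p,v_0]$ is disjoint from $[q,v_0]$, so $[t^iat^{-i},b]=1$. Hence $[a,b]$ dies in every finite quotient of $H$. Next, the conjugates of $a,b$ by powers of $t$ generate a normal subgroup $N$ with cyclic quotient. It consists of pure braids that become trivial when the strands of $p$ and $q$ are deleted. Deleting one strand in a pure braid group has free kernel, so finitely generated subgroups of $N$ are free-by-free. Thus $N$ does not contain $\Z^3$, and $H$ does not contain $\Z^4$.
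\end{proof}

\paragraph{Co-hopfian groups.} Question~7.5 of \cite{GLU2} asks whether the groups $\mathrm{br}T_{n,m}$ are co-hopfian. As recalled there, Thompson's groups embed properly into themselves by substituting a diagram for each caret. This substitution has a topological analogue.

\begin{prop}
For every infinite locally finite planar tree $A$, the group $\amod(A)$ is isomorphic to a proper subgroup of itself.
\end{prop}

\begin{proof}
For a deep vertex $v\neq o$, let $v^+$ be its first deep child and $\phi_v$ the positive half-twist along the edge $[v,v^+]$. Set $\phi_v:=1$ for the other vertices. For a finite subtree $K\ni o$, let $\Phi_K$ be the product of the $\phi_v$, $v\in K$, each vertex being written to the left of its descendants. This is well-defined, because $\phi_v$ and $\phi_w$ commute when neither vertex descends from the other. If $K$ is a core of $g$, set
$$\Psi(g):=\Phi_{gK}\,g\,\Phi_K^{-1}.$$
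For $v\notin K$ adjacent to $K$, we have $\Phi_{K\cup\{v\}}=\Phi_K\phi_v$ and $g\phi_vg^{-1}=\phi_{gv}$. So $\Psi(g)$ does not depend on $K$, and $\Psi$ is an endomorphism. It satisfies $\pi\circ\Psi=\pi$ and it acts on each $B_K$ as a conjugation, so it is injective.

Let $v$ be a deep child of $o$. If $K\ni v$, then $\Phi_K^{-1}$ sends $v$ to the first vertex of the sequence $v,v^+,v^{++},\ldots$ outside $K$, which is fixed by $B_K$. So $\Psi(B_\infty)$ fixes $v$. Since $\Psi^{-1}(B_\infty)=B_\infty$, the braid $\phi_v$ is not in the image of $\Psi$.
\end{proof}

\paragraph{Which wreath products occur?} Theorem~\ref{thm:Tits} stops short of a full classification, because it does not say which actions of $Q$ on $X$ arise. We do not know the answer to the following.

\begin{question}
In Theorem~\ref{thm:Tits}, can one always take $Q=F$, acting in the usual way on the set $X$ of dyadic rationals in $(0,1)$?
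\end{question}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{BDPR26}

\bibitem[Aba25]{Aba}
M.~Abadie. CAT(0) cube complexes and asymptotically rigid mapping class groups. \emph{J. Group Theory}, 28:811--833, 2025.

\bibitem[All21]{All}
D.~Allcock. Most big mapping class groups fail the Tits alternative. \emph{Algebr. Geom. Topol.}, 21:3675--3688, 2021.

\bibitem[BDPR26]{BDPR}
C.~Bodart, D.~D'Angeli, D.~Perego, and E.~Rodaro. A graph-theoretical characterisation of subgroups of Thompson's group $V$. arXiv:2608.02111, 2026.

\bibitem[BHM22]{BHM}
J.~Belk, J.~Hyde, and F.~Matucci. Embedding $\Q$ into a finitely presented group. \emph{Bull. Amer. Math. Soc.}, 59(4):561--567, 2022.

\bibitem[BKM11]{BKM}
C.~Bleak, M.~Kassabov, and F.~Matucci. Structure theorems for groups of homeomorphisms of the circle. \emph{Internat. J. Algebra Comput.}, 21(6):1007--1036, 2011.

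\bibitem[BLM83]{BLM}
J.~Birman, A.~Lubotzky, and J.~McCarthy. Abelian and solvable subgroups of the mapping class groups. \emph{Duke Math. J.}, 50(4):1107--1120, 1983.

\bibitem[BS85]{BS}
M.~Brin and C.~Squier. Groups of piecewise linear homeomorphisms of the real line. \emph{Invent. Math.}, 79:485--498, 1985.

\bibitem[DO11]{DO}
T.~Davis and A.~Olshanskii. Subgroup distortion in wreath products of cyclic groups. \emph{J. Pure Appl. Algebra}, 215(12):2987--3004, 2011.

\bibitem[FK08]{FK}
L.~Funar and C.~Kapoudjian. The braided Ptolemy-Thompson group is finitely presented. \emph{Geom. Topol.}, 12(1):475--530, 2008.

\bibitem[FM12]{FM}
B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[Fuc70]{Fuc}
L.~Fuchs. \emph{Infinite abelian groups, Vol.~I}. Academic Press, 1970.

\bibitem[GhS87]{GhS}
\'E.~Ghys and V.~Sergiescu. Sur un groupe remarquable de diff\'eomorphismes du cercle. \emph{Comment. Math. Helv.}, 62(2):185--239, 1987.

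\bibitem[GLU22]{GLU1}
A.~Genevois, A.~Lonjou, and C.~Urech. Asymptotically rigid mapping class groups, I: Finiteness properties of braided Thompson's and Houghton's groups. \emph{Geom. Topol.}, 26(3):1385--1434, 2022.

\bibitem[GLU24]{GLU2}
A.~Genevois, A.~Lonjou, and C.~Urech. Asymptotically rigid mapping class groups II: strand diagrams and nonpositive curvature. \emph{Trans. Amer. Math. Soc.}, 2024. arXiv:2110.06721.

\bibitem[GLU25]{GLU3}
A.~Genevois, A.~Lonjou, and C.~Urech. Asymptotically rigid mapping class groups III: Presentations and isomorphisms. arXiv:2510.11336, 2025.

\bibitem[GuS99]{GS}
V.~Guba and M.~Sapir. On subgroups of the R.~Thompson group $F$ and other diagram groups. \emph{Mat. Sb.}, 190(8):3--60, 1999.

\bibitem[Iva92]{Iva}
N.~Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[KR03]{KR}
D.~Kim and D.~Rolfsen. An ordering for groups of pure braids and fibre-type hyperplane arrangements. \emph{Canad. J. Math.}, 55:822--838, 2003.

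\bibitem[LL20]{LL}
J.~Lanier and M.~Loving. Centers of subgroups of big mapping class groups and the Tits alternative. \emph{Glas. Mat. Ser. III}, 55:85--91, 2020.

\bibitem[Mar00]{Mar}
G.~Margulis. Free subgroups of the homeomorphism group of the circle. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 331:669--674, 2000.

\bibitem[McC85]{McC}
J.~McCarthy. A ``Tits-alternative'' for subgroups of surface mapping class groups. \emph{Trans. Amer. Math. Soc.}, 291:583--612, 1985.

\bibitem[Nav11]{Nav}
A.~Navas. \emph{Groups of circle diffeomorphisms}. University of Chicago Press, 2011.

\end{thebibliography}}

\end{document}
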